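\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=red]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\GSA}{\Gamma_{\mathrm{SA}}}
\newcommand{\GAp}{\Gamma_{\mathrm{Ap}}}
\newcommand{\lAp}{\lambda_{\mathrm{Ap}}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\triv}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\vol}{vol}

\title{Bass notes of Apollonian random manifolds via a Poincar\'e inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

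\begin{abstract}
We give a short proof of the theorems of Hide, Petri, Roig Sanchis and Thomas on the spectral gaps of random covers of the Apollonian and super Apollonian orbifolds, and on the bass notes of arithmetic hyperbolic $3$-orbifolds. An elementary Poincar\'e inequality on the ideal octahedron reduces all of them to the scalar case of the Bordenave--Collins theorem on random matchings.
\end{abstract}

\maketitle

\section{Introduction}

Random covers have been used to build large hyperbolic surfaces with near optimal spectral gaps \cite{HM}, and arithmetic surfaces whose spectral gaps are dense in $[0,\frac14]$ \cite{Magee,HP}; see \cite{Petri} for a survey. Hide, Petri, Roig Sanchis and Thomas \cite{HPRT} obtained results of both kinds in dimension three. The purpose of this paper is to give a simpler proof of their main theorem, Theorem \ref{thm2} below. Their other two theorems come out of the same argument.

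Color the faces of a regular right-angled ideal octahedron $O\subset\HH^3$ black and white, so that adjacent faces have different colors. The reflections in all eight faces generate the \textbf{super Apollonian group} $\GSA$. The white reflections generate the \textbf{Apollonian group} $\GAp\simeq(\ZZ/2\ZZ)^{*4}$, whose normal closure in $\GSA$ is the \textbf{infilonian group} $\Gamma_\infty$. With $\lambda_0$ denoting the bottom of the $L^2$-spectrum of the Laplacian, set
\[
\lAp=\lambda_0(\GAp\backslash\HH^3)\quad\text{and}\quad\lambda_\infty=\lambda_0(\Gamma_\infty\backslash\HH^3).
\]
We will see that $0<\lambda_\infty\leq\lAp<1$.

Four independent uniformly random perfect matchings of $\{1,\ldots,2n\}$ determine a cover $S_n\to\GAp\backslash\HH^3$ of degree $2n$, which has infinite volume.

\begin{thm}[{\cite[Theorem 1.1]{HPRT}}]\label{thm1}
For every $\eps\in(0,1-\lAp]$, the probability that
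\[
\sigma(\Delta_{S_n})\cap[0,1-\eps]=\{\lAp\}
\]
tends to $1$ as $n\to\infty$.
\end{thm}

The same matchings tell us how to glue $2n$ copies of $O$ along their black faces. The result is a cover $M_n\to\GSA\backslash\HH^3$ of finite volume, in which the white faces are mirrors. Let $DM_n$ be its double along these mirrors. For $X$ of finite volume, $\lambda_1(X)$ denotes the bottom of the spectrum on functions of mean zero. We write $\lambda_1^N(DM_n)$ and $\lambda_1^D(DM_n)$ for the same quantity on even and on odd functions respectively. Whenever one of these numbers is below $1$, it is an eigenvalue.

\begin{thm}[{\cite[Theorem 1.2]{HPRT}}]\label{thm2}
As $n\to\infty$:
\begin{enumerate}
\item $\lambda_1(M_n)\to\lambda_\infty$ in probability;
\item $\lambda_1^N(DM_n)\to\lambda_\infty$ in probability. Moreover, $\lambda_1^D(DM_n)\geq1$ for every $n$ and every choice of matchings.
\end{enumerate}
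\end{thm}

The last assertion is slightly stronger than its counterpart in \cite{HPRT}, which is that $\lambda_1^D(DM_n)>1-\eps$ with high probability. The third theorem concerns the \textbf{bass note spectrum}, the set of values of $\lambda_1$.

\begin{thm}[{\cite[Theorem 1.3]{HPRT}}]\label{thm3}
Every point of $[0,\lambda_\infty]$ is a limit of numbers $\lambda_1(X)$, where $X$ is a connected arithmetic hyperbolic $3$-orbifold, in particular of finite volume.
\end{thm}

\subsection{Further notes and references}

As in \cite{HPRT}, the theorem of Bordenave and Collins \cite{BC} on random matchings is taken as given. It is the only deep result we use. No result of \cite{HPRT} is used, and we do not revisit the numerical bounds on $\lambda_\infty$ given there.

The proof of Theorem \ref{thm2} in \cite{HPRT} has two parts. Small eigenvalues of the base are excluded by means of Eisenstein series, the Maa\ss--Selberg relations, a computation of scattering coefficients and a separate estimate for cusp forms. New eigenvalues are controlled by appealing to the arguments of \cite{HM,Moy,BMP}. Those arguments split the resolvent or the heat operator into an interior part and a part in the ends, and need strong convergence with operator coefficients. Theorem \ref{thm3} additionally requires a pre-trace inequality, tangle-freeness, and the delocalization and flattening of eigenfunctions. None of these steps appears below.

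We do borrow several ideas. Heat operators were combined with strong convergence by Hide, Moy and Naud \cite{HMN} and by Moy \cite{Moy}. Replacing a function by its averages over tiles, with the help of a Poincar\'e inequality, is the idea of the Brooks--Burger transfer method \cite{Brooks86,Burger}; see also \cite{Brooks85} for infinite volume. The substitutions in Section \ref{sec_input} are classical (compare \cite{LP,PS}), as is the use of reflection symmetries, and estimating on horospheres goes back to Roelcke \cite{Roelcke}. The bound $\lambda_1\geq1$ for the Picard group can be found in \cite{EGM}. The first part of Proposition \ref{prp_ap} is due to Kelmer, Kontorovich and Lutsko \cite{KKL}, and we prove it with their Neumann cut. Changing a double cover one step at a time is Magee's strategy \cite{Magee}, which \cite{HPRT} follows too, and we describe double covers by signings as in \cite{BL}. What is new, to our knowledge, is the proof of Proposition \ref{prp_oct}, the comparison in Proposition \ref{prp_compare}, and its use with Lemma \ref{lem_switch} in place of delocalization.

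\subsection{Organization and proof strategy}

Section \ref{sec_prelim} fixes notation. In Section \ref{sec_input} we deduce a Poincar\'e inequality on $O$, with constant $1$, from the one on the Euclidean unit square.

This inequality excludes small eigenvalues of the base, but it also controls the new spectrum. On any of our covers, a unit eigenfunction of eigenvalue $\lambda<1$ keeps at least $1-\lambda$ of its squared norm when it is averaged over each octahedron. So the eigenvalue is still seen by the averaged heat operator at time $s$, which is just a random walk on the octahedra. Strong convergence applies directly to this walk, and the loss of the factor $1-\lambda$ is harmless when $s$ is large. This proves Theorems \ref{thm1} and \ref{thm2} in Section \ref{sec_gaps}.

In Section \ref{sec_bass} we give signs to the steps of the walk. Changing one sign moves its norm by $O(e^{-s\lambda_\infty})$, and Theorem \ref{thm3} follows.

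\section{Preliminaries}\label{sec_prelim}

\subsection{The octahedron and its groups}

In the Klein model we take
\[
O=\{x\in\HH^3:\ |x_1|+|x_2|+|x_3|\leq1\},
\]
with ideal vertices $\pm e_1,\pm e_2,\pm e_3$. The group $W$ of signed permutations of the coordinates acts on $O$ by isometries. A face $\pm x_1\pm x_2\pm x_3=1$ is black if the product of the three signs is positive, and white otherwise.

Let $F$ be the group generated by the reflections $a_1,\ldots,a_4$ in the black faces. It is conjugate to $\GAp$ by $x\mapsto-x$. By Poincar\'e's polyhedron theorem, $\GSA$ is the right-angled Coxeter group with fundamental domain $O$, and $F\simeq(\ZZ/2\ZZ)^{*4}$ has as a fundamental domain the intersection $D$ of the four black half-spaces containing $O$. Killing the white reflections defines a retraction $\theta:\GSA\to F$ with kernel $\Gamma_\infty$. The lattice $\GSA$ is commensurable with $\mathrm{PSL}(2,\ZZ[i])$, so it is arithmetic (see \cite{CFHS}).

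\subsection{The model}

To treat both models together, we let $(\Gamma,P)$ stand for either $(F,D)$ or $(\GSA,O)$. An action of $F$ on a set $\Omega$ gives a cover $\Gamma\backslash(\HH^3\times\Omega)$ of $\Gamma\backslash\HH^3$, where $\Gamma$ acts on $\Omega$ through $\theta$. Let $a_1,\ldots,a_4$ act on $\Omega=\{1,\ldots,2n\}$ by independent uniformly random \textbf{perfect matchings}, that is, involutions without fixed points. The resulting cover is $S_n$ in the first case and $M_n$ in the second.

All functions and Hilbert spaces are real. We write $\rho_n$ for the representation of $F$ on the vectors of sum zero in $\RR^{2n}$, $\reg$ for the regular representation, $\triv$ for the trivial one, and $\sgn$ for the character with $\sgn(a_j)=-1$ for all $j$. For an orthogonal representation $\rho$ and $\mu\in\ell^1(F)$, put $\rho(\mu)=\sum_{g\in F}\mu(g)\rho(g)$.

\begin{thm}[{Bordenave--Collins \cite[Theorem 3]{BC}}]\label{thm_BC}
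For every finitely supported $\mu:F\to\RR$, we have $\norm{\rho_n(\mu)}\to\norm{\reg(\mu)}$ in probability as $n\to\infty$.
\end{thm}

Since $\norm{\rho(\mu)}\leq\norm{\mu}_{\ell^1}$ for all $\rho$, the conclusion holds for every $\mu\in\ell^1(F)$.

\subsection{Spectral theory}

The Laplacian of $\Gamma\backslash\HH^3$ is the Neumann Laplacian of $P$, with form domain $H^1(P)$. Given an orthogonal representation $(\rho,V)$ of $F$, we identify $L^2(P;V)$ with a space of functions $f:\HH^3\to V$ by the rule $f(\gamma x)=\rho(\theta\gamma)f(x)$ for $\gamma\in\Gamma$. The \textbf{twisted Laplacian} $\Delta_\rho$ is the self-adjoint operator given by the form $\int_P|\nabla f|^2$, on those $f$ of finite energy that are locally $H^1$ on $\HH^3$. We set
\[
b(\rho)=\inf\sigma(\Delta_\rho).
\]

This construction respects direct sums, and for $V=\ell^2(\Omega)$ it gives the Laplacian of the cover associated with $\Omega$. So the Laplacian of $S_n$ or $M_n$ is $\Delta_\triv\oplus\Delta_{\rho_n}$. Also, $b(\reg)=\lambda_0(\HH^3)=1$ if $P=D$, and $b(\reg)=\lambda_\infty$ if $P=O$.

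We only need direct summands of permutation representations. If $p_s>0$ is the heat kernel of $\HH^3$, the usual formula for the heat kernel of a quotient reads
\begin{equation}\label{eq_images}
(e^{-s\Delta_\rho}f)(x)=\sum_{\gamma\in\Gamma}\int_Pp_s(x,\gamma y)\,\rho(\theta\gamma)f(y)\dd\!\vol(y).
\end{equation}

\section{Some spectral input}\label{sec_input}

For a polyhedron $C\subset\HH^3$ and $f\in H^1(C)$, write
\[
Q_C(f)=\int_C\big(|\nabla f|^2-f^2\big)\dd\!\vol.
\]
Boundary values are meant in the sense of traces. Let $U(C)\subset H^1(C)$ be the spectral subspace of the Neumann Laplacian of $C$ for the interval $[0,1)$. By the spectral theorem, $Q_C(f)<0$ for all non-zero $f\in U(C)$.

\subsection{The octahedron}

\begin{prp}\label{prp_oct}
Let $f\in H^1(O)$. Then $Q_O(f)\geq0$ in each of the following cases:
\begin{itemize}
\item[(a)] $f$ has mean zero;
\item[(b)] $f$ vanishes on the four faces of one color.
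\end{itemize}
\end{prp}

We use three cones with apex $e_1$:
\[
C_1=O\cap\{x_1\geq0\},\quad C_2=O\cap\{x_1\geq|x_2|\},\quad C_3=O\cap\{x_1\geq\max(|x_2|,|x_3|)\}.
\]
The octahedron is tiled by two $W$-translates of $C_1$, by four of $C_2$, and by six of $C_3$.

Pass to the upper half space $\{(z,t):z\in\CC,\ t>0\}$, sending $e_1$ to $\infty$ and $e_2,e_3,-e_2,-e_3$ to the corners $0,1,1+i,i$ of the unit square $\square$. The four faces through $e_1$ become vertical walls over the sides of $\square$, and opposite walls have the same color. The plane $x_1=0$ becomes the hemisphere through the four corners. The reflection in $x_1=x_2$ exchanges $\infty$ with $0$ and fixes $1$, so this plane becomes the unit hemisphere centered at $0$. In the same way, $x_1=-x_2$ and $x_1=\pm x_3$ become the unit hemispheres centered at the other corners. Each of the three cones therefore has the form
\[
C=\{(z,t):\ z\in\square,\ t\geq h(z)\}.
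\]
We call the graph of $h$ its \textbf{floor}. Every point of $\square$ is within $1/\sqrt2$ of a corner, so for $C_3$ we have $1/\sqrt2\leq h\leq1$.

\begin{lem}\label{lem_cone}
Let $C$ be one of the three cones and $f\in H^1(C)$. Put $q=f/t$ and $u(z)=q(z,h(z))$. Then $Q_C(f)\geq0$ in each of the following cases:
\begin{itemize}
\item[(i)] $f$ vanishes on the floor;
\item[(ii)] $C=C_3$ and $\int_\square u=0$;
\item[(iii)] $C=C_3$ and $f$ vanishes on two opposite walls.
\end{itemize}
\end{lem}

\begin{proof}
Write $\mathrm{d}z$ for Euclidean area and $\norm{\cdot}$ for the norm of $L^2(\square)$. The integrand of $Q_C(f)$ with respect to $\mathrm{d}z\dd t$ is
\[
t^{-1}\big(|\nabla_zf|^2+(\partial_tf)^2\big)-t^{-3}f^2=t\,|\nabla_zq|^2+t\,(\partial_tq)^2+\partial_t(q^2).
\]
Because $f\in H^1(C)$, both $q^2/t$ and $\partial_t(q^2)$ are integrable. So $q\to0$ as $t\to\infty$ on almost every vertical line, and
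\[
Q_C(f)=A+B-\norm{u}^2,\quad\text{where}\quad A=\int_Ct\,|\nabla_zq|^2\dd z\dd t,\quad B=\int_Ct\,(\partial_tq)^2\dd z\dd t.
\]
This settles case (i).

Now let $C=C_3$. Since $\int_1^{\sqrt2}t\dd t=\frac12$, there is a positive measure set of heights $\tau\in[1,\sqrt2]$ at which $v=q(\cdot,\tau)$ lies in $H^1(\square)$ and satisfies $\norm{\nabla v}^2\leq2A$. Fix such a $\tau$, chosen in case (iii) so that $v$ vanishes on two opposite sides of $\square$. Cauchy--Schwarz along vertical lines gives
\[
\norm{u-v}^2\leq B\int_{1/\sqrt2}^{\sqrt2}\frac{\mathrm{d}t}{t}=B\log2.
\]
Let $c$ be the mean of $v$ in case (ii), and let $c=0$ in case (iii). In both cases $\norm{u}\leq\norm{u-c}$, and the Poincar\'e inequality on the unit square gives $\norm{v-c}\leq\norm{\nabla v}/\pi$. Hence
\[
\norm{u}^2\leq\Big(\frac{\sqrt{2A}}{\pi}+\sqrt{B\log2}\Big)^2\leq\Big(\frac{2}{\pi^2}+\log2\Big)(A+B)\leq A+B,
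\]
as $2/\pi^2+\log2=0.89\ldots$
\end{proof}

\begin{proof}[Proof of Proposition \ref{prp_oct}]
For (b), apply Lemma \ref{lem_cone}(iii) to the six copies of $C_3$.

For (a), we must show that $U=U(O)$ contains only the constants. Note that $W$ preserves $U$. Let $f\in U$, and let $\alpha$ be the reflection in $x_1=0$. The function $f-f\circ\alpha\in U$ vanishes on the floors of both copies of $C_1$. By Lemma \ref{lem_cone}(i) we get $Q_O(f-f\circ\alpha)\geq0$, so $f=f\circ\alpha$. By symmetry, all elements of $U$ are even in each coordinate.

Next let $\beta$ be the reflection in $x_1=x_2$. The function $f-f\circ\beta\in U$ vanishes on $x_1=x_2$ and, being even in $x_2$, also on $x_1=-x_2$. So it vanishes on the floors of all four copies of $C_2$, and as before $f=f\circ\beta$.

The conjugates of $\alpha$ and $\beta$ generate $W$. Thus every $f\in U$ is $W$-invariant and satisfies $Q_O(f)=6\,Q_{C_3}(f)$. By Lemma \ref{lem_cone}(ii), the linear functional $f\mapsto\int_\square u$ is injective on $U$. Therefore $\dim U=1$.
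\end{proof}

\subsection{The Apollonian orbifold}

\begin{prp}\label{prp_ap}
The spectrum of $F\backslash\HH^3$ in $[0,1)$ consists of exactly one eigenvalue, $\lAp$, which is simple. Moreover $\lambda_\infty\leq\lAp<1$.
\end{prp}

\begin{proof}
The white faces cut $D$ into $O$ and four ends. Each end $E$ is bounded by a white face $\Sigma$, which is an ideal triangle of area $\pi$, and by three black planes orthogonal to it. So $E=\Sigma\times[0,\infty)$, with the metric $\cosh^2(r)\dd s_\Sigma^2+\mathrm{d}r^2$. For $f\in H^1(E)$, put $v=f\cosh r$. Then $v$ lies in $H^1(0,\infty)$ on almost every line orthogonal to $\Sigma$. Dropping the derivatives along $\Sigma$, we find
\[
Q_E(f)\geq\int_\Sigma\int_0^\infty\Big((\partial_rv)^2-\partial_r(v^2\tanh r)\Big)\dd r=\int_\Sigma\int_0^\infty(\partial_rv)^2\dd r,
\]
with equality if $f$ depends only on $r$.

Together with Proposition \ref{prp_oct}(a), this shows that $Q_D(f)\geq0$ whenever $\int_Of=0$. So $\dim U(D)\leq1$. On the other hand, the function equal to $1$ on $O$ and to $e^{-\eta r}/\cosh r$ on the ends has $Q_D=2\pi\eta-\vol(O)$, which is negative for small $\eta>0$. So $\dim U(D)=1$.

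Finally, $\GAp<\Gamma_\infty$, and $\lambda_0$ cannot decrease on passing to a cover. Indeed, summing $f^2$ over the fibers and taking the square root turns a test function $f$ on the cover into one on the base, with the same norm and no larger energy.
\end{proof}

Let $\psi\geq0$ be the $L^2$-normalized Neumann ground state of $P$. For $P=O$ it is constant. Propositions \ref{prp_oct}(a) and \ref{prp_ap} say that the spectrum on $\psi^\perp$ lies in $[1,\infty)$. In both models we thus have the \textbf{Poincar\'e inequality}
\begin{equation}\label{eq_poincare}
\norm{f}^2\leq\norm{\nabla f}^2+\langle f,\psi\rangle^2\qquad\text{for all }f\in H^1(P).
\end{equation}

\section{Near optimal spectral gaps}\label{sec_gaps}

For $s>0$ and $g\in F$, define the \textbf{averaged heat kernel}
\[
\mu_s(g)=\sum_{\gamma\in\Gamma:\ \theta\gamma=g}\ \int_P\int_Pp_s(x,\gamma y)\,\psi(x)\psi(y)\dd\!\vol(x)\dd\!\vol(y).
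\]
It is positive and symmetric. By \eqref{eq_images}, its total mass is $\langle e^{-s\Delta_\triv}\psi,\psi\rangle\leq1$, with equality for $P=O$. In particular $\mu_s\in\ell^1(F)$.

\begin{prp}\label{prp_compare}
For every representation $(\rho,V)$ as above and every $s>0$,
\[
\big(1-b(\rho)\big)\,e^{-s\,b(\rho)}\ \leq\ \norm{\rho(\mu_s)}\ \leq\ e^{-s\,b(\rho)}.
\]
If $\dim V<\infty$ and $b(\rho)<1$, then $b(\rho)$ is an eigenvalue of $\Delta_\rho$.
\end{prp}

\begin{proof}
Let $J:V\to L^2(P;V)$ be the isometry $v\mapsto\psi v$. By \eqref{eq_images},
\[
\rho(\mu_s)=J^*e^{-s\Delta_\rho}J,
\]
which gives the upper bound. For the rest we may assume that $b(\rho)<1$. Take $c\in(b(\rho),1)$ and a unit vector $f$ in the spectral subspace of $\Delta_\rho$ for $[0,c]$. Applying \eqref{eq_poincare} to each coordinate of $f$ and summing, we get
\[
\norm{J^*f}^2\geq1-\norm{\nabla f}^2\geq1-c.
\]
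Therefore
\[
\norm{\rho(\mu_s)}=\norm{J^*e^{-s\Delta_\rho/2}}^2\geq\frac{\norm{J^*f}^2}{\norm{e^{s\Delta_\rho/2}f}^2}\geq(1-c)\,e^{-sc},
\]
and we let $c\to b(\rho)$. We have also shown that $J^*$ is injective on this spectral subspace. Its dimension is thus at most $\dim V$, which gives the last claim.
\end{proof}

We note that $\lambda_\infty>0$. Otherwise the proposition, for $P=O$, would give $\norm{\reg(\mu_s)}=1$. By Kesten's criterion \cite{Kesten}, this is impossible for a symmetric probability measure of full support on a non-amenable group.

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
Write $b_\infty=b(\reg)$, so that $b_\infty\leq1$ in both models. For any fixed $s$, Theorem \ref{thm_BC} and Proposition \ref{prp_compare} for $\reg$ show that, with probability tending to $1$,
\begin{equation}\label{eq_window}
\tfrac12(1-b_\infty)\,e^{-sb_\infty}\leq\norm{\rho_n(\mu_s)}\leq2\,e^{-sb_\infty}.
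\end{equation}
Let $\eps>0$. Proposition \ref{prp_compare} for $\rho_n$ gives
\begin{align*}
b(\rho_n)\leq b_\infty-\eps\quad&\Longrightarrow\quad\norm{\rho_n(\mu_s)}\geq\eps e^{s\eps}\cdot e^{-sb_\infty},\\
b(\rho_n)\geq b_\infty+\eps\quad&\Longrightarrow\quad\norm{\rho_n(\mu_s)}\leq e^{-s\eps}\cdot e^{-sb_\infty}.
\end{align*}
Fix $s$ large in terms of $\eps$ and $b_\infty$. Then \eqref{eq_window} rules out the first possibility. If $b_\infty<1$, it rules out the second as well.

For $P=D$ we have $b_\infty=1$, so $b(\rho_n)>1-\eps$ with probability tending to $1$. Since $\Delta_{S_n}=\Delta_\triv\oplus\Delta_{\rho_n}$, Theorem \ref{thm1} follows from Proposition \ref{prp_ap}.

For $P=O$ we have $b_\infty=\lambda_\infty<1$, so $b(\rho_n)\to\lambda_\infty$ in probability. Moreover
\[
\lambda_1(M_n)=\min\{\lambda_1(\GSA\backslash\HH^3),\,b(\rho_n)\},
\]
and the first entry is at least $1$ by Proposition \ref{prp_oct}(a). This proves Theorem \ref{thm2}(1).

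Even functions on $DM_n$ are functions on the orbifold $M_n$, so $\lambda_1^N(DM_n)=\lambda_1(M_n)$. An odd function $f\in H^1(DM_n)$ vanishes on all white faces. Summing Proposition \ref{prp_oct}(b) over the $4n$ octahedra gives $\norm{\nabla f}^2\geq\norm{f}^2$, so $\lambda_1^D(DM_n)\geq1$.
\end{proof}

\section{The bass note spectrum}\label{sec_bass}

From now on $P=O$. The matchings define a graph on $\{1,\ldots,2n\}$, with one edge labeled $j$ for each pair $\{x,a_jx\}$. A \textbf{signing} $w$ assigns $\pm1$ to every edge. It defines an orthogonal representation $\rho_w$ of $F$ on $\RR^{2n}$ by
\[
\rho_w(a_j)\,\delta_x=w(j,\{x,a_jx\})\,\delta_{a_jx}.
\]
The two constant signings give
\[
\rho_+=\triv\oplus\rho_n\quad\text{and}\quad\rho_-=\sgn\oplus(\sgn\otimes\rho_n).
\]
Through $\rho_w$, the group $F$ permutes the $4n$ vectors $\pm\delta_x$. This action defines a double cover $Y_w\to M_n$. Splitting into even and odd functions, we see that
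\begin{equation}\label{eq_Yw}
\Delta_{Y_w}=\Delta_\triv\oplus\Delta_{\rho_n}\oplus\Delta_{\rho_w}.
\end{equation}

\begin{lem}\label{lem_switch}
Let $\mu$ be a probability measure on $F$, and let $K\subset F$ be the set of words of length at most $R$. If the signings $w$ and $w'$ differ on one edge only, then
\[
\norm{\rho_w(\mu)-\rho_{w'}(\mu)}\leq2\norm{\rho_n(\mu)}+2\sqrt{|K|/n}+2\mu(F\setminus K).
\]
\end{lem}

\begin{proof}
Let $Z$ be the set of vertices within distance $R$ of an endpoint of this edge, so $|Z|\leq2|K|$. Write a unit vector as $v+v'$, with $v$ supported on $Z$ and $v'$ on its complement.

A path of length at most $R$ that starts outside $Z$ does not use the edge. So $\rho_w(g)v'=\rho_{w'}(g)v'$ for $g\in K$, and
\[
\norm{\rho_w(\mu)v'-\rho_{w'}(\mu)v'}\leq2\mu(F\setminus K).
\]
Since $\mu\geq0$, we have $|\rho_w(\mu)v|\leq\rho_+(\mu)|v|$ entry by entry. By Cauchy--Schwarz, the projection of $|v|$ onto the constants has norm at most $\sqrt{|Z|/(2n)}$. As $\rho_+=\triv\oplus\rho_n$, we get
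\[
\norm{\rho_w(\mu)v}\leq\sqrt{|K|/n}+\norm{\rho_n(\mu)}.
\]
The same holds for $w'$. Adding the three bounds proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $0<\eta<\lambda<\lambda_\infty$. Connected finite covers of $\GSA\backslash\HH^3$ are arithmetic, so it suffices to find a connected $Y_w$ with $\lambda-\eta<\lambda_1(Y_w)\leq\lambda$.

Fix $s$ so large that, with $\kappa=e^{-s\lambda_\infty}$,
\[
8\kappa\leq e^{-s\lambda}\quad\text{and}\quad(1-\lambda)\,e^{s\eta}\geq2.
\]
Then fix $R$ so that $\mu_s(F\setminus K)\leq\kappa$. Finally, choose $n$ and the matchings so that
\[
\sqrt{|K|/n}\leq\kappa,\qquad b(\rho_n)>\lambda,\qquad\norm{\rho_n(\mu_s)}\leq2\kappa,\qquad\norm{(\sgn\otimes\rho_n)(\mu_s)}\leq2\kappa.
\]
These conditions hold with probability tending to $1$. The second and third were shown in Section \ref{sec_gaps}. For the fourth, apply Theorem \ref{thm_BC} to $\sgn\cdot\mu_s$ and use that $\sgn\otimes\reg\simeq\reg$.

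Put $N(w)=\norm{\rho_w(\mu_s)}$. Since $\rho_+$ contains $\triv$, we have $N(+)=1$. Functions in the form domain of $\Delta_\sgn$ vanish on the black faces, so $b(\sgn)\geq1$ by Proposition \ref{prp_oct}(b). By Proposition \ref{prp_compare},
\[
N(-)\leq\max\{e^{-s},2\kappa\}<e^{-s\lambda}.
\]
Now go from $+$ to $-$, changing one sign at a time. By Lemma \ref{lem_switch}, each step changes $N$ by at most $8\kappa\leq e^{-s\lambda}$. So the last signing $w$ in this sequence with $N(w)\geq e^{-s\lambda}$ satisfies
\[
e^{-s\lambda}\leq N(w)<2e^{-s\lambda}.
\]
The upper bound in Proposition \ref{prp_compare} gives $b(\rho_w)\leq\lambda$. If $b(\rho_w)\leq\lambda-\eta$, the lower bound would give $N(w)\geq(1-\lambda)e^{s\eta}e^{-s\lambda}\geq2e^{-s\lambda}$. Hence
\[
0<\lambda-\eta<b(\rho_w)\leq\lambda<\min\{1,b(\rho_n)\}.
\]
By \eqref{eq_Yw} and Proposition \ref{prp_oct}(a), the eigenvalue $0$ of $Y_w$ is simple, so $Y_w$ is connected, and $\lambda_1(Y_w)=b(\rho_w)$.
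\end{proof}

\end{document}
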